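# The optimal order of convergence for systems of nonlinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a simple zero of $n$ equations in $n$ unknowns can be approximated from values of the system, when evaluation points are chosen adaptively and neither memory nor arithmetic is restricted. The largest order of convergence per evaluation is the root $\rho_n>1$ of $\sum_{d\ge0}\rho^{-\binom{n+d}{n}}=1$. For $n=1$ this is the value $2$ found by Brent, Winograd and Wolfe. For $n\ge2$ it lies strictly above the order of the multivariate secant method, and $\log\rho_n\sim(\log n)/n$. The order is reached by inverse interpolation at nodes of separated sizes. The matching upper bound follows from tracking the uncertainty in all Taylor coefficients of the inverse map at once.

## Introduction

**Summary of main results.** Let $f$ map an open subset of $\mathbb R^n$ to $\mathbb R^n$, and let $x^*$ be a *simple zero*, meaning that $f(x^*)=0$ and $Df(x^*)$ is invertible. A method evaluates $f$ at one point after another and, after $k$ evaluations, proposes an approximation $z_k$. Its *order* is $\theta$ if, roughly, $|z_k-x^*|$ decays like $\exp(-\theta^k)$. We find the largest possible order in every dimension.

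**Theorem** (Theorem 3.2, Corollary 3.3 and Theorem 3.7). *Let $\rho_n$ be the unique solution in $(1,\infty)$ of*

$$\sum_{d=0}^{\infty}\rho^{-\binom{n+d}{n}}=1 .$$

1. *For every $\theta<\rho_n$, a method with bounded memory has order at least $\theta$ on all smooth systems.*
2. *A method with unbounded memory has order $\rho_n$ on all real analytic systems.*
3. *No method has order greater than $\rho_n$ on real analytic systems.*

The third statement assumes no continuity, no stationarity, and nothing about the position of the evaluation points. Throughout, one evaluation returns the whole vector $f(x)$.

**Some examples.** The table lists orders per evaluation, rounded to three decimals. The first row is Newton's method with difference quotients. The second is the $(n+1)$-point secant method with nodes in general position.

| $n$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Newton | 1.414 | 1.260 | 1.189 | 1.149 | 1.122 |
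| Secant | 1.618 | 1.466 | 1.380 | 1.325 | 1.285 |
| $\rho_n$ | 2 | 1.550 | 1.407 | 1.334 | 1.288 |

The secant order solves $\theta^{-1}+\theta^{-(n+1)}=1$, so it accounts for the first two terms of the series. It is never optimal, but the gap closes quickly as $n$ grows. We have

$$\log\rho_n=\frac{\log n-\log\log n+o(1)}{n}.$$

Thus even the best method needs about $(n\log 2)/\log n$ evaluations, on average, to double the number of correct digits.

**Background.** The search for the most efficient iteration goes back to Traub [10]. For one equation, interpolation at many earlier points gives orders arbitrarily close to $2$. Brent, Winograd and Wolfe [3] proved that no iteration using one function value per step does better.

For systems, the question was taken up by Brent [1, 2]. Efficient methods reuse old information: examples are Shamanskii's method [9] and the multivariate secant method, whose order in general position is the one in the table [7, 11]. Stabilized secant methods keep their nodes in general position deliberately [5, 6], and we borrow this idea. Interpolatory iterations in several variables are also studied in [8, 12]. Woźniakowski [12, 13] proved maximality theorems for prescribed kinds of information. For unrestricted methods in dimension $n\ge2$, the only upper bound known to us is the bound $2$ inherited from the scalar case, and to our knowledge the optimal order was not known for any $n\ge 2$. Brent also allowed the components of $f$ to be evaluated separately, at a fraction of the cost. That is a different cost model, and we do not treat it.

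As in [3, 13], our upper bound perturbs the system by functions that vanish at all earlier nodes. In one variable these are the multiples of a single polynomial. In several variables they depend on the geometry of the nodes, and a method can exploit special configurations (see Section 4). We deal with this by following products of singular values of Taylor coefficient maps, which obey a simple inequality when a node is added.

**Structure of the article.** Section 1 fixes the model of computation. Section 2 introduces the quantities that measure what a set of values leaves undetermined. Both halves of the theorem are proved in Section 3, and Section 4 illustrates them in the plane. Two technical proofs are deferred to the appendix.

## 1 Preliminaries: Iterations with Memory

**Definition** (scheme). A *scheme* consists of a point $x_1\in\mathbb R^n$ and arbitrary maps $X_k,Z_k\colon(\mathbb R^n)^k\to\mathbb R^n$, $k\ge1$. Its *run* on $f$ is

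$$y_k=f(x_k),\qquad x_{k+1}=X_k(y_1,\dots,y_k),\qquad z_k=Z_k(y_1,\dots,y_k).$$

The run is *defined* if every $x_k$ lies in the domain of $f$. Its *order* at a zero $x^*$ is

$$\liminf_{k\to\infty}\Big(\log^+\frac1{|z_k-x^*|}\Big)^{1/k}\in[0,\infty].\qquad\triangle$$

This is the usual R-order [7], counted per evaluation.

**Definition** (method). A *method* assigns a scheme to every starting point $x_1$. It has *order at least $\theta$* on a class of maps if, for every $f$ in the class and every simple zero $x^*$, the runs from all starting points close enough to $x^*$ are defined and have order at least $\theta$. △

The polynomials of degree at most $d$ form a space of dimension $N_d=\binom{n+d}{n}$. Put $N_{-1}=0$ and $\nu_d=N_d-N_{d-1}$. List the monomials by increasing degree and let $\delta_m$ be the degree of the $m$-th one, so that

$$\delta_m=d\quad\iff\quad N_{d-1}<m\le N_d .$$

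The function $\sum_{d\ge 0}\theta^{-N_d}$ decreases strictly from $\infty$ to $0$ on $(1,\infty)$. Hence $\rho_n$ is well defined.

**Lemma 1.1.**

(i) *If $\theta>\rho_n$, then $\sum_{m\ge1}(\delta_{m+1}-1)\theta^{-m}<1$ and $\theta^n\ge2$.*

(ii) *As $n\to\infty$, $\;n\log\rho_n=\log n-\log\log n+o(1)$.*

*Proof.* (i) For $m\ge1$, the number $\delta_{m+1}-1$ counts the $d\ge1$ with $N_d\le m$. The sum therefore equals $(1-\theta^{-1})^{-1}\sum_{d\ge1}\theta^{-N_d}$, which is less than $1$ for $\theta>\rho_n$.

Next, $\theta^{-1}+\theta^{-n-1}<1$ gives $\theta^n(\theta-1)>1$. For $n=1$ we have $\theta>\rho_1=2$. For $n\ge2$ we get $\theta^n>2$ if $\theta\le3/2$, and $\theta^n>9/4$ otherwise.

(ii) Fix $b\neq0$ and let $n\log\theta=\log n-\log\log n+b$. Then $1-\theta^{-1}\sim(\log n)/n$ and $\theta^{-N_1}\sim e^{-b}(\log n)/n$. The terms with $d\ge2$ sum to at most $\theta^{-N_2}/(1-\theta^{-1})=o(1/n)$. For large $n$, the sign of $\sum_d\theta^{-N_d}-1$ is thus that of $-b$. ∎

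## 2 The uncertainty left by finitely many values

We describe a system by its inverse $g=f^{-1}$. An evaluation $f(x)=y$ then says that $g(y)=x$, and the zero we seek is $g(0)$.

Let $\mathcal H$ be the Hilbert space of real power series $h=\sum c_\alpha y^\alpha$ in $n$ variables with $\|h\|^2=\sum c_\alpha^2<\infty$. Let $\mathbb B=\{|y|\le1/2\}$ and $\Omega=\{|x|<1/4\}$, with the Euclidean norm. By the Cauchy–Schwarz inequality, each derivative of $h$ is bounded on $\mathbb B$ by a constant times $\|h\|$. Multiplication by a monomial is an isometry of $\mathcal H$. Hence $\|\ell h\|\le\sqrt n\,\|h\|$ for every *unit linear form* $\ell=\langle v,\cdot\rangle$, $|v|=1$.

Let $\mathcal G\subset\mathcal H^n$ be an open ball about the identity map, so small that every $g\in\mathcal G$ satisfies $|g(y)-y|\le1/8$ and $\|Dg(y)-I\|\le1/2$ on $\mathbb B$. Such a $g$ is injective on $\mathbb B$. By the contraction principle it has a real analytic inverse

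$$f_g\colon\Omega\to\{|y|\le3/8\}.$$

The only zero of $f_g$ is $g(0)$, and it is simple.

**Definition** (uncertainty). A *node set* is a finite set $S\subset\mathbb B\setminus\{0\}$. For $d\ge0$, let $I^d(S)$ be the space of $h\in\mathcal H$ that vanish on $S$ and have no Taylor terms of degree less than $d$ at $0$. Put

$$U_S^d(y)=\max\{|h(y)| : h\in I^d(S),\ \|h\|\le1\},\qquad U_S=U_S^0,\qquad r(S)=U_S(0).\qquad\triangle$$

Products of affine functions show that $U_S(y)>0$ for $y\in\mathbb B\setminus S$. In particular $r(S)>0$. Let $h_S$ be the unit vector of $I^0(S)$ with $h_S(0)=r(S)$. Adding multiples of $h_S$ to the components of $g$ moves the zero without changing the values on $S$. So $r(S)$ measures how well these values determine the zero.

We need the same information for higher Taylor coefficients.

**Definition** (singular values). Let $T_d$ send $h\in I^d(S)$ to its homogeneous part of degree $d$, with the norm of $\mathcal H$. Denote the $\nu_d$ singular values of $T_d$ by

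$$\sigma_{N_{d-1}+1}(S)\ge\dots\ge\sigma_{N_d}(S).$$

Write $s_d(S)=\sigma_{N_{d-1}+1}(S)$ for the largest of them, and put $\Pi_m(S)=\sigma_1(S)\cdots\sigma_m(S)$. △

Note that $\Pi_1(S)=r(S)$ and $\Pi_2(S)=r(S)s_1(S)$.

**Lemma 2.1.** *For every node set $S$:*

(i) *$r(S)/\sqrt{\nu_{\delta_m}}\le\sigma_m(S)\le1$ for all $m$;*

(ii) *$U_S^{d+1}(y)\ge|y|\,U_S^d(y)/\sqrt n$ for all $d\ge0$ and $y\in\mathbb B$.*

*Proof.* Clearly $\|T_d\|\le1$. If $p$ is a form of degree $d$, then $ph_S\in I^d(S)$, $T_d(ph_S)=r(S)p$ and $\|ph_S\|\le\sqrt{\nu_d}\,\|p\|$. This proves (i). For (ii), multiply by the unit linear form $\langle y/|y|,\cdot\rangle$. ∎

The next lemma describes the effect of a new node. For $y\in\mathbb B\setminus S$ and $d\ge1$, set

$$Q_d(y)=\frac{U_S^d(y)}{U_S(y)\,s_d(S)} .$$

**Lemma 2.2.** *Let $y\in\mathbb B\setminus(S\cup\{0\})$ and $S'=S\cup\{y\}$. For $m\ge1$ and $d=\delta_{m+1}$,*

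$$\Pi_m(S')\ge Q_d(y)\,\Pi_{m+1}(S).$$

*Proof.* Represent the Taylor coefficients of degree less than $d$ by $N_{d-1}$ vectors in $I^0(S)$. Orthogonalizing a vector of degree $j$ against those of lower degree amounts to restricting the functional to $I^j(S)$. So these vectors span a parallelepiped of volume $\Pi_{N_{d-1}}(S)$.

Adjoin the vector that represents evaluation at $y$. Computing the new volume with this vector placed last, and then with it placed first, gives

$$\Pi_{N_{d-1}}(S)\,U_S^d(y)=U_S(y)\,\Pi_{N_{d-1}}(S').\tag{2.1}$$

The space $I^d(S')$ has codimension at most one in $I^d(S)$. By the min-max principle,

$$\sigma_j(S')\ge\sigma_{j+1}(S)\qquad\text{for } N_{d-1}<j<N_d .$$

Since $N_{d-1}\le m<N_d$, we may multiply (2.1) by these inequalities for $j\le m$. The only factor of $\Pi_{m+1}(S)$ that is then missing is $s_d(S)$, which gives the claim. ∎

## 3 The Optimal Order

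### 3.1 Methods that reach the order $\rho_n$

We interpolate the inverse map at nodes of very different sizes. Only one node for each degree then enters the error bound.

**Lemma 3.1.** *Let $D\ge1$ and $M=N_D$. Let $v_1,\dots,v_M\in\mathbb R^n$ be such that, for each $d\le D$, no nonzero form of degree $d$ vanishes at all the $v_j$ with $\delta_j=d$. There are $\kappa\in(0,1)$ and $C$ with the following property. Suppose that*

$$p_j=t_j(v_j+e_j),\qquad|e_j|\le\kappa,\qquad0<t_j\le\kappa t_{j+1}\ \ (j<M),\qquad t_M\le1 .$$

*Then interpolation at $p_1,\dots,p_M$ by polynomials of degree at most $D$ is uniquely solvable. If $F$ is of class $C^{D+1}$ on a ball about $0$ containing the nodes, its interpolant $P$ satisfies*

$$|P(0)-F(0)|\le C\,\|F\|_{C^{D+1}}\;t_{N_0}t_{N_1}\cdots t_{N_D}.$$

The proof is in the appendix.

Fix $1<\theta<\rho_n$, and choose $D\ge1$ with

$$\gamma=\sum_{d=0}^D\theta^{-N_d}>1 .$$

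Let $M=N_D$, let $q_1,\dots,q_n$ be distinct primes, and put $v_k=(q_1^j,\dots,q_n^j)$ with $j=k\bmod M$. A nonzero form of degree $d$, evaluated at these points, is an exponential sum in $j$ with at most $\nu_d$ distinct positive bases. It therefore has fewer than $\nu_d$ real zeros. So any $M$ consecutive vectors $v_k$, in decreasing order of $k$, satisfy the hypothesis of Lemma 3.1. By periodicity, common constants $\kappa$ and $C$ serve for all of them.

The method is as follows. Evaluate $f(x_1)$, and stay at $x_1$ if it is zero. Otherwise put

$$\varepsilon=|f(x_1)|^{\theta^{-M-2}},\qquad t_k=\varepsilon^{\theta^k},\qquad x_k=z_{k-1}+t_kv_k\quad(k\ge2).$$

For $k\le M$ let $z_k=x_1$. For $k>M$ let $z_k=P_k(0)$, where $P_k$ is the polynomial map of degree at most $D$ with

$$P_k(f(x_j))=x_j\qquad(k-M<j\le k).$$

If $P_k$ is not uniquely determined, let $z_k=x_1$.

**Theorem 3.2** (bounded memory). *This method has order at least $\theta$ on maps of class $C^{D+1}$. More precisely, if $x_1$ is close enough to a simple zero $x^*$, then for all $k\ge1$*

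$$\log\frac1{|z_k-x^*|}\ge\tfrac12\,\theta^{\,k-M-1}\log\frac1{|x_1-x^*|}.\tag{3.1}$$

*Proof.* We may assume $f(x_1)\ne0$. Let $A=Df(x^*)$ and $F(p)=f^{-1}(Ap)$, so that $F(0)=x^*$. As $x_1\to x^*$ we have $\varepsilon\to0$, and $t_{k+1}/t_k\le\varepsilon^{\theta-1}$ for all $k$. We show by induction that, for small $\varepsilon$,

$$|z_k-x^*|\le\tfrac\kappa2\,t_{k+1}.\tag{3.2}$$

For $k\le M$ this holds because $|x_1-x^*|=O(|f(x_1)|)=O(t_{M+2})$.

Let $k>M$. For $k-M<j\le k$, the induction hypothesis gives

$$A^{-1}f(x_j)=x_j-x^*+O(|x_j-x^*|^2)=t_j(v_j+e_j),\qquad|e_j|\le\kappa/2+O(t_j)\le\kappa .$$

The map $P_k\circ A$ interpolates $F$ at these points. Lemma 3.1, with the most recent node listed first, yields

$$|z_k-x^*|\le C'\prod_{d=0}^Dt_{k+1-N_d}=C'\,t_{k+1}^{\gamma},$$

where $C'$ does not depend on $k$ or $\varepsilon$. Since $\gamma>1$, this proves (3.2).

Finally, (3.1) follows from (3.2) and $|f(x_1)|\le|x_1-x^*|^{1/2}$. ∎

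**Corollary 3.3** (unbounded memory). *There is a method of order at least $\rho_n$ on real analytic maps.*

*Proof.* Choose $1<\theta_0<\theta_1<\cdots$ with limit $\rho_n$. Let $\mathcal M_j$ be the method above for $\theta_j$, and write the factor in (3.1) as $c_j\theta_j^k$.

Let $\mathcal F_j$ be the class of pairs $(f,x^*)$ such that $\|Df(x^*)^{-1}\|\le j$, and $f$ is defined on the ball of radius $1/j$ about $x^*$ and extends holomorphically to the corresponding complex ball with bound $j$. These classes increase and contain all analytic maps with a simple zero. By Cauchy's estimates, the proof of Theorem 3.2 gives a radius $\varepsilon_j$ within which (3.1) holds for $\mathcal M_j$ on all of $\mathcal F_j$. Choose integers $K_j\ge1$ with

$$c_j\theta_j^{K_j}\ge\max\{1,\log(1/\varepsilon_{j+1})\},\qquad c_{j+1}\theta_j^{K_j}\ge\theta_{j-1}^{K_j}.$$

Run $\mathcal M_1,\mathcal M_2,\dots$ in turn, giving $K_j$ evaluations to $\mathcal M_j$ and starting each from the last approximation. Let $e^{-E_j}$ be the error at the start of stage $j$.

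Suppose $(f,x^*)\in\mathcal F_J$. Take $E_1\ge1$ so large that $\mathcal M_1,\dots,\mathcal M_J$ all satisfy (3.1) from starting points with error at most $e^{-E_1}$. By the first condition on $K_j$, the errors $e^{-E_j}$ do not increase and (3.1) holds in every stage. By the second, $c_{j+1}E_{j+1}\ge\theta_{j-1}^{K_j}c_jE_j$. After $i$ evaluations of stage $j$, the logarithm of the reciprocal error is therefore at least

$$c_1E_1\,\theta_0^{K_1}\cdots\theta_{j-2}^{K_{j-1}}\,\theta_j^{\,i}.$$

Since $\theta_j\to\rho_n$, the order is at least $\rho_n$. ∎

### 3.2 No method is faster

Fix an integer $M\ge1$ and let $D=\delta_{M+1}$. In this subsection, $c\in(0,1]$ and $C$ denote constants that depend only on $n$ and $M$ and may change from line to line. Let $L\ge1$ be such that the derivatives of order at most $D+1$ of any $h\in\mathcal H$ have norm at most $L\|h\|$ on $\mathbb B$. Then every $U_S$ is bounded by $L$ and is $L$-Lipschitz.

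#### 3.2.1 Answering one evaluation

Suppose the current system would return the value $y^0$. A small perturbation can replace it by any point within a small multiple of $U_S(y^0)$, without affecting earlier answers. We use this freedom to make all the factors $Q_d$ in Lemma 2.2 large.

The delicate case is $U_S(y^0)\ll r(S)$, which occurs, for instance, when the method forms a difference quotient. To handle it we use an older node set. Let $R(S)$ be the largest $R\le1/2$ such that

$$|h_S(y)-r(S)|\le r(S)/2\qquad\text{for }|y|\le R.$$

**Lemma 3.4.** *Let $S_*\subset S$ be node sets with $|S\setminus S_*|\le n-1$, and put $\mu=\min\{r(S),R(S_*)^2\}$. Let $|y^0|\le3/8$, $u=U_S(y^0)>0$ and $0<\eta\le1/(8L)$. Then there is $y\in\mathbb B\setminus\{0\}$ with $|y-y^0|\le\eta u$ and $U_S(y)\ge u/2$ such that*

$$Q_d(y)\ge c\,\eta^D\mu^{d-1}\qquad(1\le d\le D).$$

The proof is in the appendix. The radius $R$ is controlled by the preceding step.

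**Lemma 3.5.** *Let $S\subset S'$ be node sets with $r(S')\ge\xi\,r(S)s_1(S)$, where $0<\xi\le1$. Then*

$$R(S')\ge c\min\{\xi\,r(S),\sqrt{r(S')}\}.$$

*Proof.* Write $r=r(S)$ and $r'=r(S')\le r$. The function $h_{S'}-(r'/r)h_S$ lies in $I^1(S)$ and has norm at most $2$. Hence

$$|\nabla h_{S'}(0)|\le2s_1(S)+\frac{r'}{r}\le\frac{3r'}{\xi r}.$$

By Taylor's theorem, $|h_{S'}(y)-r'|\le3r'|y|/(\xi r)+L|y|^2$. This is at most $r'/2$ in the stated range. ∎

#### 3.2.2 Answering a whole run

**Proposition 3.6.** *Let a scheme, a number $\theta>\rho_n$, a map $g_0\in\mathcal G$ and a node set $S_0$ be given. Let $\beta>0$ be such that the closed ball of radius $\beta$ about $g_0$ lies in $\mathcal G$. Then there are maps $g_k$ in this ball and node sets $S_0\subset S_1\subset\cdots$ such that:*

(i) *$g_{k+1}=g_k$ on $S_k$;*

(ii) *the first $k$ values in the run of the scheme on $f_{g_k}$ lie in $S_k$.*

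*Either the construction stops at some $k$ because $x_{k+1}\notin\Omega$, or there is a constant $B$ with*

$$r(S_k)\ge\exp(-B\theta^k)\qquad\text{for all }k .$$

*Proof.* By Lemma 1.1 we can choose $M$ so that

$$\lambda=\sum_{m=1}^M(\delta_{m+1}-1)\theta^{-m}+(M+1)\theta^{-M}<1 .$$

Put $\eta_k=2^{-k}\min\{\beta/6,1/(8L)\}$ and $r_k=r(S_k)$.

*Step 1: the construction.* Suppose that $g_k$ and $S_k$ are given. Let $x_{k+1}\in\Omega$ be the next point of the run on $f_{g_k}$, and let $y^0=f_{g_k}(x_{k+1})$. If $y^0\in S_k$, put $g_{k+1}=g_k$ and $S_{k+1}=S_k$.

Otherwise, apply Lemma 3.4 with $S=S_k$, $S_*=S_{\max\{k-n+1,0\}}$ and $\eta=\eta_k$ to obtain a point $y$. Choose a unit vector $h\in I^0(S_k)$ with $h(y)=U_{S_k}(y)$, and put

$$g_{k+1}=g_k+\big(x_{k+1}-g_k(y)\big)\frac{h}{h(y)},\qquad S_{k+1}=S_k\cup\{y\}.$$

Then $g_{k+1}=g_k$ on $S_k$ and $g_{k+1}(y)=x_{k+1}$. Moreover,

$$\|g_{k+1}-g_k\|\le\frac{\tfrac32\eta_ku}{u/2}=3\eta_k ,$$

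so all $g_k$ stay within $\beta$ of $g_0$. Since maps in $\mathcal G$ are injective on $\mathbb B$, the earlier answers are unchanged and the new answer is $y$. Thus (i) and (ii) hold.

*Step 2: the inequality for one evaluation.* Assume that the construction never stops. Put $\mu_k=\min\{r_k,R(S_{\max\{k-n+1,0\}})^2\}$. Lemmas 2.2 and 3.4 give

$$\Pi_m(S_{k+1})\ge c\,\eta_k^D\,\mu_k^{\delta_{m+1}-1}\,\Pi_{m+1}(S_k)\qquad(1\le m\le M).\tag{3.3}$$

This also holds when $S_{k+1}=S_k$, because all singular values are at most $1$.

For $m=1$, (3.3) is the hypothesis of Lemma 3.5 with $\xi=c\eta_k^D$. Apply that lemma to $S_{k-n}\subset S_{k-n+1}$. Since $r_k$ and $\eta_k$ do not increase with $k$,

$$\mu_k\ge c\,\eta_k^{2D}\min\{r_k,\,r_{k-n}^2\}\qquad(k\ge n).$$

Now set

$$a_k=-\log r_k,\qquad b_k=\max\{a_k,2a_{k-n}\},\qquad w_m(k)=-\log\Pi_m(S_k).$$

For $k\ge n$ and $1\le m\le M$, inequality (3.3) becomes

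$$w_m(k+1)\le w_{m+1}(k)+(\delta_{m+1}-1)b_k+C_1(k+1).\tag{3.4}$$

Here $C_1$, like $C_2$ below, is independent of $k$.

*Step 3: the growth rate.* Start from $a_k=w_1(k)$ and apply (3.4) for $m=1,\dots,M$. By Lemma 2.1(i), $w_{M+1}(k-M)\le(M+1)a_{k-M}+C$. Therefore

$$a_k\le\sum_{m=1}^M(\delta_{m+1}-1)\,b_{k-m}+(M+1)a_{k-M}+C_2k\qquad(k\ge M+n).\tag{3.5}$$

Choose $B$ so that $a_k\le B\theta^k$ for $k<M+n$, and $C_2k\le(1-\lambda)B\theta^k$ for all $k$. Let $k\ge M+n$ and suppose that $a_i\le B\theta^i$ for $i<k$. Since $\theta^n\ge2$, also $b_i\le B\theta^i$ for $n\le i<k$. Then (3.5) gives

$$a_k\le\lambda B\theta^k+C_2k\le B\theta^k ,$$

which completes the induction. ∎

#### 3.2.3 One system for all starting points

The neighbourhood in which a method must converge may depend on the system. We therefore construct a single system that is slow from a dense set of starting points.

**Theorem 3.7** (upper bound). *For every countable family of schemes there is $g\in\mathcal G$ such that each run of these schemes on $f_g$ is either undefined or has order at most $\rho_n$ at the zero $g(0)$. In particular, no method has order greater than $\rho_n$ on real analytic maps.*

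*Proof.* Enumerate the pairs consisting of a scheme in the family and an integer $p\ge1$, and treat one pair in each stage. We maintain a map $\bar g$, a node set $S$ and a radius $\beta>0$ such that the closed ball of radius $\beta$ about $\bar g$ lies in $\mathcal G$. Initially $\bar g$ is the identity and $S=\emptyset$.

In a given stage, put $\theta'=\rho_n+1/p$. Apply Proposition 3.6 to the scheme, with $g_0=\bar g$, $S_0=S$, radius $\beta/4$ and some $\theta\in(\rho_n,\theta')$.

If the construction stops at step $K$, continue with $g_K$, $S_K$ and $\beta/2$.

Otherwise, choose $K\ge p$ so large that $\beta\,r(S_K)/4\ge2\exp(-\theta'^K)$. For a unit vector $e\in\mathbb R^n$, consider

$$g^\pm=g_K\pm\tfrac\beta4\,h_{S_K}\,e .$$

These two maps agree with $g_K$ on $S_K$, so the scheme produces the same $z_K$ for both. Their values at $0$ differ by $\beta\,r(S_K)/2$. Hence one of them satisfies

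$$|z_K-g^\pm(0)|\ge2\exp(-\theta'^K).$$

Continue with that map, the set $S_K$, and the radius $\min\{\beta/2,\exp(-\theta'^K)\}$.

The resulting closed balls are nested and their radii tend to zero. Their common point $g\in\mathcal G$ agrees with the map chosen in each stage on the node set of that stage. So, for each pair, the first $K$ values of the run on $f_g$ are those found in the corresponding stage. Either the run then leaves $\Omega$, or

$$|z_K-g(0)|\ge\exp\big(-(\rho_n+1/p)^K\big)\qquad\text{for some }K\ge p .$$

Letting $p\to\infty$ proves the first claim. The second follows by applying it to the schemes of a method with rational starting points. ∎

**Remark 3.8.** Methods that need several starting points, or an initial matrix, are covered as well: let the initial data range over a countable dense set. △

## 4 An example

Let $n=2$. The numbers $N_d$ are the triangular numbers $1,3,6,10,\dots$, and Theorem 3.2 gives every order below the following values.

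| Degree $D$ | Nodes | Equation | Root |
|---|---|---|---|
| 1 | 3 | $\theta^{-1}+\theta^{-3}=1$ | 1.466 |
| 2 | 6 | $\theta^{-1}+\theta^{-3}+\theta^{-6}=1$ | 1.538 |
| 3 | 10 | $\theta^{-1}+\theta^{-3}+\theta^{-6}+\theta^{-10}=1$ | 1.549 |

Ten stored values already come close to $\rho_2\approx1.550$.

Special configurations can beat the error pattern of Lemma 3.1 for a while. Consider five nodes of sizes $t^3,t^2,t,t,t$. That pattern multiplies the smallest and third smallest sizes, which suggests the error $t^4$. Now let the three outer nodes merge at a point $p$, as they do when a Jacobian is formed by differences. Suppose that $\|h\|\le1$, that $h$ and $\nabla h$ vanish at $p$, and that $h(p')=h(p'')=0$. Here $|p|=t$, $|p'|=t^2$, $|p''|=t^3$, and $p,p'$ have fixed independent directions.

The double zero gives $\nabla h(0)=O(t)$, and then $p''$ gives $h(0)=O(t^4)$. On the line through $0$ and $p$ we can write $h=(s-t)^2\psi(s)$, so the derivative of $h$ at $0$ along this line is

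$$-2h(0)/t+O(t^2)=O(t^2).$$

Using $h(p')=0$, the derivative towards $p'$ is also $O(t^2)$. Thus $\nabla h(0)=O(t^2)$, and $p''$ now gives $h(0)=O(t^5)$.

The proof of the upper bound must allow for such gains, and it does so through the term $2a_{k-n}$ in $b_k$. Because $\rho_n^{\,n}\ge2$, this term does not raise the growth rate.

## A Appendix

*Proof of Lemma 3.1.* Let $V=\det(p_j^\alpha)$, where $1\le j\le M$ and $|\alpha|\le D$. Consider first the terms of the determinant in which each $p_j$ receives a monomial of degree $\delta_j$. Their sum is $\prod_jt_j^{\delta_j}$ times a product of determinants, one for each degree. By hypothesis, these determinants are bounded away from zero for small $\kappa$.

In any other term there are $i<j$ such that $p_i$ has a higher degree than $p_j$. Exchanging the two degrees increases the product of powers of the $t$'s by a factor of at least $1/\kappa$. So each such term is $O(\kappa\prod_jt_j^{\delta_j})$. For small $\kappa$ it follows that

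$$|V|\ge c\prod_jt_j^{\delta_j}>0 .$$

Let $\Lambda_j$ be the Lagrange polynomial of $p_j$. By Cramer's rule, $|\Lambda_j(0)|=|V_j/V|$, where $V_j$ omits the node $p_j$ and the constant monomial. The same rearrangement argument gives

$$|V_j|\le C\prod_{i<j}t_i^{\delta_{i+1}}\prod_{i>j}t_i^{\delta_i}.$$

The difference $\delta_{i+1}-\delta_i$ is $1$ if $i$ is one of the $N_d$, and $0$ otherwise. Hence

$$|\Lambda_j(0)|\le C\,t_j^{-\delta_j}\prod_{d<\delta_j}t_{N_d}.$$

Interpolation reproduces the Taylor polynomial of $F$ of degree $D$. The remainder at $p_j$ is at most $C\|F\|_{C^{D+1}}t_j^{D+1}$, so

$$|P(0)-F(0)|\le C\|F\|_{C^{D+1}}\sum_jt_j^{D+1-\delta_j}\prod_{d<\delta_j}t_{N_d}.$$

Since $t_j\le t_{N_d}$ for $\delta_j\le d\le D$, each summand is at most $t_{N_0}\cdots t_{N_D}$. ∎

*Proof of Lemma 3.4.* We drop the subscript $S$ from $U$, and write $r=r(S)$ and $s_d=s_d(S)$. Let $\Delta$ be the ball of radius $\eta u$ about $y^0$. Our bound on $\eta$ ensures that $\Delta\subset\mathbb B$ and that $u/2\le U\le2u$ on $\Delta$.

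*Step 1: choice of $y$.* We use the classical sublevel estimate (see [4]): if $|\varphi^{(d)}|\ge\omega>0$ on an interval, then $\{|\varphi|\le\tau\}$ has measure at most $C_d(\tau/\omega)^{1/d}$. By Fubini's theorem, if $|\partial_v^dh|\ge\omega$ on a convex set $K$ for a unit vector $v$, then

$$\operatorname{vol}\{y\in K\cap\Delta:\ |h(y)|\le\zeta\,\omega\,(\eta u)^d\}\le C\,\zeta^{1/d}\operatorname{vol}\Delta\qquad(\zeta>0).\tag{A.1}$$

For $1\le d\le D$, choose a unit vector $h_d\in I^d(S)$ with $\|T_dh_d\|=s_d$. There is a unit vector $v$ with $|\partial_v^dh_d(0)|\ge cs_d$. Derivatives of order $d+1$ are bounded by $L$, so $|\partial_v^dh_d|\ge cs_d$ on a ball $\{|y|\le c_0s_d\}$, where $c_0>0$ depends only on $n$ and $M$.

Since $|S\setminus S_*|\le n-1$, there is a unit linear form $\ell$ that vanishes on $S\setminus S_*$. Apply (A.1), with a small constant $\zeta$, to $\ell$ and to $h_1,\dots,h_D$. The $D+1$ exceptional sets do not cover $\Delta$. Hence some $y\in\Delta$ satisfies

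$$|\ell(y)|\ge c\eta u,\tag{A.2}$$

and, for every $1\le d\le D$,

$$|y|>c_0s_d\qquad\text{or}\qquad|h_d(y)|\ge c\,s_d(\eta u)^d.\tag{A.3}$$

By (A.2), $|y|\ge c\eta u>0$. Together with $r=U(0)\le2u+L|y|$, this gives

$$|y|\ge c\eta r.\tag{A.4}$$

*Step 2: the case $d=1$ or $u\ge r/16$.* Under the second alternative in (A.3), $Q_d(y)\ge c\eta^du^{d-1}$. Under the first, Lemma 2.1(ii) and (A.4) give

$$Q_d(y)\ge c|y|^d/s_d\ge c(\eta r)^{d-1}.$$

In both cases $Q_d(y)\ge c\eta^d\min\{u,r\}^{d-1}$. Since $\mu\le r$, this proves the lemma when $d=1$ or $u\ge r/16$.

*Step 3: the case $d\ge2$ and $u<r/16$.* We claim that

$$U^2(y)\ge c\,\eta\,\mu\,u,\tag{A.5}$$

where $U^2$ denotes $U_S^d$ with $d=2$. If $|y|>R(S_*)$, then Lemma 2.1(ii) gives $U^2(y)\ge c|y|^2u\ge c\mu u$.

Suppose instead that $|y|\le R(S_*)$, and consider

$$q=\ell\cdot\Big(h_S-\frac{r}{r(S_*)}\,h_{S_*}\Big).$$

The first factor vanishes at $0$ and on $S\setminus S_*$. The second vanishes at $0$ and on $S_*$. Thus $q\in I^2(S)$, and $\|q\|\le2\sqrt n$ because $r\le r(S_*)$.

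At the point $y$ we have $|h_S(y)|\le2u<r/8$ and $h_{S_*}(y)\ge r(S_*)/2$. The second factor therefore has modulus at least $3r/8$. By (A.2), $|q(y)|\ge c\eta ur$, which proves (A.5).

Finally, Lemma 2.1(ii), (A.4) and (A.5) give

$$U^d(y)\ge c(\eta r)^{d-2}\,U^2(y)\ge c\,\eta^{d-1}\mu^{d-1}u .$$

Since $U(y)\le2u$ and $s_d\le1$, the bound on $Q_d(y)$ follows. ∎
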